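\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RV}{\mathrm{RV}}
\newcommand{\rv}{\operatorname{rv}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ser}[1]{(\!(#1)\!)}

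\title{Hensel minimal valued fields with commuting automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove relative elimination of field quantifiers for Hensel minimal valued fields of characteristic zero equipped with any family of commuting automorphisms, and more generally with an action of a locally virtually abelian group. The field is assumed to satisfy a first order form of maximal completeness and to have a linearly closed residue field. Nothing is assumed about the action on the value group. Ax--Kochen--Er\v{s}ov principles follow, in particular for Hahn series and Witt vectors. For Laurent series the hypothesis on the residue field is also necessary, and the theorem fails for the metabelian group $\ZZ\wr\ZZ$.
\end{abstract}

\section*{Introduction}

The theorem of Ax, Kochen and Er\v{s}ov \cite{AK,Ers} reduces the theory of a Henselian field of residue characteristic zero to those of its residue field and value group. Basarab \cite{Bas} gave a version that describes the definable sets of all Henselian fields of characteristic zero: quantifiers over the field can be traded for quantifiers over the leading term sorts $\RV$.

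These results have been extended to fields with one automorphism $\sigma$, first for isometries \cite{Sca,BMS,AD}, then for contractive and multiplicative automorphisms \cite{Azg,Pal}, and finally without restriction \cite{DO}. Rideau \cite{Rid} proved that $\sigma$-Henselian fields still eliminate field quantifiers resplendently in the presence of an analytic structure. Analytic structures have since become examples of the Hensel minimal theories of \cite{CHR,CHRV}. Kaplan and Pynn-Coates \cite{KP} used the Jacobian property to treat power bounded $T$-convex fields with a monotone derivation, and suggested that their method might extend to Hensel minimal fields. Other recent work concerns endomorphisms \cite{Ram}, contracting automorphisms in all characteristics \cite{DH} and finite groups \cite{BG}.

This paper extends Rideau's theorem in two directions at once. The analytic structure is replaced by an arbitrary $1$-h-minimal theory $T$, of any residue characteristic, and the automorphism is replaced by an action of a group $G$ whose finitely generated subgroups are virtually abelian. Our main result, Theorem~\ref{thm:A}, applies when the field is definably maximal (Definition~\ref{def:max}) and its residue field is linearly closed (Definition~\ref{def:lin}). It says that every formula is then equivalent to one in which $G$ acts only on the free field variables and on $\RV$. In particular, if $T$ eliminates field quantifiers resplendently, it still does after the action is added. To our knowledge this is new for one automorphism of a general Hensel minimal field, and for $G=\ZZ^2$ it is new even for pure valued fields. Recall that fields with two commuting automorphisms have no model companion, by a theorem of Hrushovski (see \cite{BK}). Theorem~\ref{thm:A} shows that the valuation brings no difficulty beyond those already present in $\RV$.

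With one automorphism, embeddings are extended by solving one minimal difference equation at a time, through successive linear approximations. We keep the approximations, but with two automorphisms there is a whole system of equations, subject to integrability conditions. Moreover, if $G$ moves the value group, the linear system that governs the next approximation changes with the precision already reached. So we work with the complete type of an orbit over a small set and all of $\RV$, and we prove a fixed point theorem for such types (Theorem~\ref{thm:fix}).

There are two ingredients. The first is that these types reduce to affine spaces in every box, and that the dimension of the reduction can only grow when the box shrinks. This is in the spirit of the t-stratifications of \cite{Hal,CHR}. The second is Maclagan's theorem on monomial ideals \cite{Mac}, which we apply after homogenizing, as in the construction of the Gr\"obner complex in tropical geometry \cite{MS}.

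It is natural to ask whether the hypotheses on the residue field and on the group can be removed. Theorem~\ref{thm:B} shows that they cannot. We do not determine exactly which groups are allowed: the nilpotent and the free non-abelian cases are left open.

Section~\ref{sec:lang} recalls what we need from Hensel minimality. Section~\ref{sec:loci} studies types over $\RV$ and involves no automorphisms. Section~\ref{sec:action} gives the axioms and compares them with those of \cite{Rid}. Section~\ref{sec:fix} proves the fixed point theorem, Section~\ref{sec:EQ} deduces quantifier elimination and its corollaries, and Section~\ref{sec:sharp} contains the counterexamples. The appendix collects facts about linear difference systems.

\section{Languages of valued fields}\label{sec:lang}

Valued fields $(K,v)$ have characteristic zero and a non-trivial valuation. We write $\OO$, $\mm$, $k$ and $\Gamma$ for the valuation ring, its maximal ideal, the residue field and the value group. For $n\geq1$ let $\RV_n=K^\times/(1+n\mm)\cup\{0\}$, with projection $\rv_n$. Let $\rv=\rv_1$, and let $\RV$ be the union of the $\RV_n$.

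We fix a language $\LL$ with sorts $K$ and $\RV_n$ that contains the leading term language of valued fields. We also fix an $\LL$-theory $T$ that is $1$-h-minimal \cite[Section 2.2]{CHRV}. Examples are pure Henselian fields, Henselian fields with separated analytic structure and power bounded $T$-convex fields \cite[Section 6]{CHR}. Non-trivial coarsenings of residue characteristic zero of $1$-h-minimal fields are again $1$-h-minimal \cite[Theorem 2.2.8]{CHRV}.

For $A\subseteq K$, let $\cl(A)$ be the set of elements of $K$ that are $\LL$-algebraic over $A$. We use $1$-h-minimality only through the following statements.

\begin{fact}[{\cite[Corollary 2.3.4, Lemma 2.3.1, Corollary 3.1.3]{CHRV}}]\label{fact}
Let $M\models T$ and $A\subseteq K$.
\begin{enumerate}
\item Let $\theta(x,\zeta)$ be an $\LL(A)$-formula, with $x$ one field variable and $\zeta$ a tuple of $\RV$-variables. There are a finite $C\subseteq\cl(A)$ and $n\geq1$ such that the truth of $\theta(x,\zeta)$ depends only on $\zeta$ and $(\rv_n(x-c))_{c\in C}$.
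\item $\cl(A)$ is the set of elements of $K$ that are definable over $A\cup\RV$.
\item (Jacobian property) Let $f:K\to K$ be definable over $A\cup\RV$ and let $a\notin\cl(A)$. There are $c\in\cl(A)$, $n\geq1$ and $u\in K$ such that
\[f(x)-f(x')\in u(x-x')(1+\mm)\quad\text{for all }x,x'\in a+n(a-c)\mm.\]
\end{enumerate}
\end{fact}

The operator $\cl$ satisfies exchange. Indeed, if $b=f(a)\notin\cl(A)$, then $f$ is injective on the ball in (iii), which is definable over $A\cup\RV$, so $a\in\cl(Ab)$. We write $\dim(a/A)$ for the resulting dimension.

Throughout, $\kappa$ is a regular uncountable cardinal larger than all languages considered. \emph{Small} means of cardinality less than $\kappa$, and \emph{type-definable} means defined by a small set of formulas.

\begin{lemma}\label{lem:ext}
Let $M_1,M_2\models T$ be $\kappa$-saturated, let $A\subseteq K(M_1)$ be small and let $f:A\cup\RV(M_1)\to M_2$ be elementary. Then $f$ extends to an elementary map defined on any given small subset of $K(M_1)$.
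\end{lemma}

\begin{proof}
It suffices to add one element $a$. By Fact~\ref{fact}(ii), $f$ extends to the small set $\cl(A)$. The conditions $\rv_n(x-f(c))=f(\rv_n(a-c))$, for $c\in\cl(A)$ and $n\geq1$, are finitely satisfiable, so they have a common solution $a'$. By Fact~\ref{fact}(i), every formula over $A\cup\RV(M_1)$ true of $a$ is implied by finitely many of the conditions $\rv_n(x-c)=\rv_n(a-c)$. The map $f$ preserves this implication, so we may send $a$ to $a'$.
\end{proof}

An \emph{$\RV$-enrichment} of $\LL$ is obtained by adding sorts, and symbols that do not involve the sort $K$. A theory \emph{eliminates $K$-quantifiers resplendently} if, in every $\RV$-enrichment, each formula is equivalent to one with no quantifier over $K$. This holds for pure Henselian fields and for fields with analytic structure; see \cite{Bas} and \cite[Sections 1 and 3]{Rid}.

\begin{lemma}\label{lem:respl}
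Let $\LL'$ be an $\RV$-enrichment of $\LL$ and let $M_1,M_2\models T$ be $\kappa$-saturated $\LL'$-structures. Let $\iota$ be an isomorphism between their restrictions to the sorts other than $K$. Let $f$ be a small partial map from $K(M_1)$ to $K(M_2)$ such that $f\cup\iota$ is $\LL$-elementary. Then $f\cup\iota$ is $\LL'$-elementary.
\end{lemma}

\begin{proof}
For fixed $\iota$, the maps $f\cup\iota$ of this kind preserve unnested atomic $\LL'$-formulas. They form a back-and-forth system by Lemma~\ref{lem:ext}.
\end{proof}

\section{Types over the leading terms}\label{sec:loci}

In this section $M\models T$ is $\kappa$-saturated.

\begin{definition}[Locus]
Let $A\subseteq K$ be small and let $a$ be a small tuple from $K$. The \emph{locus} $[a]_A$ is the set of tuples in $M$ with the same $\LL$-type as $a$ over $A\cup\RV(M)$. A locus is always given with its base $A$. When $a$ is finite, its dimension is $\dim(a/A)$.
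\end{definition}

The locus $[a]_A$ is the intersection of the sets
\begin{equation}\label{eq:X}
\{y:\forall\zeta\,(\theta(y,\zeta)\leftrightarrow\theta(a,\zeta))\},\qquad\theta\text{ an }\LL(A)\text{-formula}.
\end{equation}
So it is type-definable, and each of these sets is a union of loci over $A$. By Lemma~\ref{lem:ext}, $[ab]_A$ projects onto $[a]_A$. The fiber above $a$ is $[b]_{Aa}$. For a single element, Fact~\ref{fact} gives
\begin{equation}\label{eq:one}
[a]_A=a+\bigcap_{c\in\cl(A),\,n\geq1}n(a-c)\mm,
\end{equation}
which is a coset of an $\OO$-submodule of $K$.

All our arguments about loci are inductions on dimension, based on the next lemma.

\begin{lemma}\label{lem:lower}
Let $V=[a]_A\subseteq K^N$ have dimension $d\geq1$. There are $u\in K^N\setminus\{0\}$ and a small chain $(I_\alpha)$ of open balls around $0$, with intersection $I$, such that the following hold, where $Q_\alpha=\prod_j u_jI_\alpha$.
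\begin{enumerate}
\item Let $u_i\neq0$ and $y\in V$. Then $\{y'\in V:y'_i=y_i\}$ is a locus of dimension $d-1$. For every $s\in I$ there is $y'\in V$ with $y'_i-y_i=su_i$ and $y'_j-y_j\in su_j(1+\mm)$ for all $j$.
\item For every $\alpha$ and every definable $X\supseteq V$, there is a locus $V'\subseteq X$ of dimension less than $d$ such that $V'+Q_\alpha=V+Q_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $a_1,\dots,a_d$ is a basis of $a$ over $A$. Write $y^\circ=(y_1,\dots,y_{d-1})$. Then $a=f(a^\circ,a_d)$ for a function $f=(f_j)$ definable over $A\cup\RV$, whose first $d$ components are the coordinate functions.

For $\alpha=(c,n)$ with $c\in\cl(Aa^\circ)$, let $I_\alpha=n(a_d-c)\mm$. Then $[a_d]_{Aa^\circ}=a_d+I$, and $I\neq0$ by saturation. By the Jacobian property, after discarding the balls $I_\alpha$ that are too large, there is $u$ with $u_d=1$ and
\begin{equation}\label{eq:jac}
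f_j(a^\circ,x)-f_j(a^\circ,x')\in u_j(x-x')(1+\mm)\quad\text{for all $j$, $\alpha$ and }x,x'\in a_d+I_\alpha.
\end{equation}
The radii of the $I_\alpha$ and the $\rv(u_j)$ are coded in $\RV$. Hence \eqref{eq:jac} remains true when $a$ is replaced by any $y\in V$. Likewise $[y_d]_{Ay^\circ}=y_d+I$, and so $[y]_{Ay^\circ}=f(y^\circ,y_d+I)$.

(i) By \eqref{eq:one}, $f_i(y^\circ,y_d+I)=[y_i]_{Ay^\circ}$ has the form $y_i+I'$ for an $\OO$-module $I'$. Comparing valuations in \eqref{eq:jac} gives $I'=u_iI$. So there is $x\in y_d+I$ with $f_i(y^\circ,x)=y_i+su_i$. Then $x-y_d\in s(1+\mm)$, and $y'=f(y^\circ,x)$ is as required. Since $I'\neq0$ we have $y_i\notin\cl(A)$, so the fiber $[y]_{Ay_i}$ has dimension $d-1$.

(ii) By compactness we may assume that $X$ is a finite intersection of sets \eqref{eq:X}, hence a union of loci over $A$. Shrinking $I_\alpha$, we may also assume that $f(a^\circ,a_d+I_\alpha)\subseteq X$. Write $\alpha=(c,n)$.

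Suppose first that $a_d+I_\alpha$ contains some $s\in\cl(Aa^\circ)$. Let $a'=f(a^\circ,s)$ and $V'=[a']_A$. Then $V'\subseteq X$, $\dim V'<d$ and $a-a'\in Q_\alpha$. The last condition is definable over $\RV$, so it holds on $[aa']_A$. This locus projects onto both $V$ and $V'$, whence $V'+Q_\alpha=V+Q_\alpha$.

Otherwise let $z=a_d-c$ and $V'=[a]_{Az}\subseteq V$. As $a_d\in\cl(Aza^\circ)$, we have $\dim V'<d$. The ball $z+nz\mm$ misses $\cl(Aa^\circ)$, so \eqref{eq:one} gives
\[[z]_{Aa^\circ}\supseteq z+\bigcap_{m\geq1}mnz\mm\supseteq[z]_A.\]
Let $y\in V$. By Lemma~\ref{lem:ext} there is $z'$ such that $(y^\circ,z)$ and $(a^\circ,z')$ have the same type over $A\cup\RV$. Then $z'\in[z]_A\subseteq[z]_{Aa^\circ}$, and so $y^\circ\in[a^\circ]_{Az}$. Thus some $y'\in V'$ has the same first $d-1$ coordinates as $y$. It lies in $[y]_{Ay^\circ}$, so $y'-y\in Q_\alpha$ by \eqref{eq:jac}.
\end{proof}

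\begin{definition}[Reduction in a box]
For $\gamma\in\Gamma^N$, let
\[P_\gamma=\{w\in K^N:v(w_j)\geq\gamma_j\text{ for all }j\},\qquad P^\circ_\gamma=\{w\in K^N:v(w_j)>\gamma_j\text{ for all }j\}.\]
For $X\subseteq K^N$, let $H_\gamma(X)$ be the image of $(X-X)\cap P_\gamma$ in the $k$-vector space $P_\gamma/P_\gamma^\circ$. We order $\Gamma^N$ coordinatewise.
\end{definition}

Let $V$ be a locus and $y\in V$. By Lemma~\ref{lem:ext}, any pair of points of $V$ has the same type over $\RV$ as some pair $(y,y')$ in $V$. The class of $y'-y$ is determined by the $\rv(y'_j-y_j)$. Hence $H_\gamma(V)$ is already the image of $(V-y)\cap P_\gamma$, for every $y\in V$. It follows that $H_\gamma(V)$ is a group, and that for $x\in y+P_\gamma$,
\begin{equation}\label{eq:test}
x\in V+P^\circ_\gamma\iff\text{the class of $y-x$ lies in }H_\gamma(V).
\end{equation}

Suppose $\dim V\geq1$, and take $u$ and $I$ from Lemma~\ref{lem:lower}. Call $i$ a \emph{pivot} for $\gamma$ if $u_i\neq0$ and $\gamma_i-v(u_i)$ is maximal among such indices. Call $\gamma$ \emph{thick} if $I$ contains the elements of valuation $\gamma_i-v(u_i)$, and \emph{thin} otherwise. If $\gamma$ is thick, so is every $\gamma'\geq\gamma$. We will use two observations.
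\begin{itemize}
\item Let $\gamma$ be thick with pivot $i$, let $y\in V$ and let $v(t-y_i)\geq\gamma_i$. By Lemma~\ref{lem:lower}(i) we can \emph{slide} $y$ to a point $y'\in V\cap(y+P_\gamma)$ with $y'_i=t$. The class of $y'-y$ is that of $(t-y_i)u/u_i$. As $t$ varies these classes fill a line $\ell$, which is not contained in the $i$-th coordinate hyperplane.
\item If $\gamma$ is thin, then $Q_\alpha\subseteq P^\circ_\gamma$ for some $\alpha$.
\end{itemize}

\begin{proposition}\label{prop:linear}
Let $V\subseteq K^N$ be a locus. Then $H_\gamma(V)$ is a $k$-subspace for every $\gamma$, and $\gamma\leq\gamma'$ implies $\dim H_\gamma(V)\leq\dim H_{\gamma'}(V)$.
\end{proposition}

\begin{proof}
We use induction on the dimension of $V=[a]_A$. A locus of dimension $0$ is a point. If $\gamma$ is thick with pivot $i$, sliding points of $V\cap(a+P_\gamma)$ to the hyperplane $y_i=a_i$ shows that
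\begin{equation}\label{eq:split}
H_\gamma(V)=\ell\oplus H_\gamma([a]_{Aa_i}).
\end{equation}
If $\gamma$ is thin, Lemma~\ref{lem:lower}(ii) gives, inside any definable $X\supseteq V$, a locus $V'$ of smaller dimension with $H_\gamma(V')=H_\gamma(V)$. In both cases $H_\gamma(V)$ is a subspace by induction.

For the inequality, we may assume that $\gamma$ and $\gamma'$ differ in a single coordinate $l$. If they have no common pivot, then $l$ is a pivot for $\gamma'$ and some $j\neq l$ is a pivot for $\gamma$. At the intermediate tuple whose $l$-th coordinate is $\gamma_j-v(u_j)+v(u_l)$, both are pivots. So we may assume that $\gamma$ and $\gamma'$ have a common pivot.

If $\gamma$ is thick, apply \eqref{eq:split} to $\gamma$ and $\gamma'$ and use induction. If $\gamma$ is thin, let $e=\dim H_\gamma(V)$. For $X$ and $V'$ as above, induction gives $\dim H_{\gamma'}(V')\geq e$. Thus every definable $X\supseteq V$ contains $e$ pairs of points whose differences lie in $P_{\gamma'}$ and have linearly independent classes. By saturation, so does $V$.
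\end{proof}

\begin{proposition}\label{prop:closest}
Let $V\subseteq K^N$ be a locus, $x\in K^N$, and $\mathcal C$ a chain in $\Gamma^N$ of any cardinality. If $V$ meets $x+P_\gamma$ for every $\gamma\in\mathcal C$, then $V$ meets $x+\bigcap_{\gamma\in\mathcal C}P_\gamma$.
\end{proposition}

\begin{proof}
If $\mathcal C$ has a small cofinal subset, this follows from saturation. Otherwise we use induction on $\dim V$, the case of a point being trivial.

Suppose that some $\gamma\in\mathcal C$ is thick. Then cofinally many $\gamma$ are thick with the same pivot $i$. For each of them, a point of $V\cap(x+P_\gamma)$ can be slid to one with $y_i=x_i$. So the induction hypothesis applies to the locus $\{y\in V:y_i=x_i\}$.

Suppose that every $\gamma\in\mathcal C$ is thin. The set of indices $\alpha$ is small, so a single $\alpha$ satisfies $Q_\alpha\subseteq P_\gamma$ for cofinally many $\gamma$, hence for all of them. Apply the induction hypothesis to a locus $V'$ of smaller dimension with $V'+Q_\alpha=V+Q_\alpha$.
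\end{proof}

\section{Valued fields with a group action}\label{sec:action}

Let $G$ be a group. It is \emph{locally virtually abelian} if each finitely generated subgroup has an abelian subgroup of finite index.

We let $G$ act on the symbols of $\LL$, preserving their sorts and fixing those of the language of valued fields, and we write $\theta\mapsto\theta^g$ for the induced map on formulas. This action may be trivial. In the analytic case it allows $G$ to move the coefficients of power series, as in \cite{Rid}. The language $\LL_G$ has, in addition to $\LL$, a function symbol for each $g\in G$ on each sort. A \emph{model of $T$ with a $G$-action} is an $\LL_G$-structure in which $T$ holds, these symbols define an action of $G$, and $\theta(a)\leftrightarrow\theta^g(ga)$ holds for all $\LL$-formulas $\theta$. Then $G$ acts on the field $k$ and on the ordered group $\Gamma$.

The skew group ring $k[G]$ consists of the finite sums $\sum c_gg$, with $g\cdot c=g(c)g$. It acts on $k$ by linear difference operators.

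\begin{definition}[Linearly closed field]\label{def:lin}
Let $D_1,\dots,D_m\in k[G]$. A \emph{relation} between them is a tuple $E\in k[G]^m$ with $\sum_jE_jD_j=0$. The system $D_j\xi=b_j$ $(1\leq j\leq m)$, with $b_j\in k$, is \emph{consistent} if $\sum_jE_jb_j=0$ for every relation $E$. We say that $k$ is \emph{linearly closed} if every consistent system has a solution $\xi\in k$.
\end{definition}

For $G=\ZZ$, the ring $k[G]$ is a left principal ideal domain, and the definition says as usual that every non-zero operator is surjective. By the appendix, every field with a $G$-action extends to a perfect linearly closed one, and linear closure is first order when $G$ is locally virtually abelian.

\begin{definition}[Definable maximality]\label{def:max}
Write $B(x,\delta)=\{x':v(x'-x)\geq\delta\}$. An $\LL_G$-structure is \emph{definably maximal} if the following holds for every non-empty definable $X\subseteq K$ and every definable $\rho:X\to\Gamma$. Suppose that for each $x\in X$ we have $B(x,\rho(x))\subseteq X$ and $\rho\geq\rho(x)$ on this ball. Then $\rho$ is constant on $B(x,\rho(x))$ for some $x\in X$.
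\end{definition}

This is a first order scheme. It is a definable version of the argument behind the ultrametric fixed point theorem \cite{PC}.

\begin{proposition}
A maximally complete valued field, with any additional structure, is definably maximal.
\end{proposition}

\begin{proof}
Let $B_x=B(x,\rho(x))$. If $x'\in B_x$ then $B_{x'}\subseteq B_x$. A chain of balls $B_x$ has a common point $x'$, and $B_{x'}$ is contained in all of them. By Zorn's lemma some $B_x$ is minimal, and $\rho$ is constant on it.
\end{proof}

\begin{definition}[$T_G$]
For $G$ locally virtually abelian, $T_G$ is the theory of definably maximal models of $T$ with a $G$-action whose residue field is linearly closed.
\end{definition}

If $k$ is linearly closed of characteristic zero and $G$ acts on an ordered abelian group $\Gamma\neq0$, the Hahn field $k\ser{t^\Gamma}$ is a model, with $g(\sum c_\gamma t^\gamma)=\sum g(c_\gamma)t^{g\gamma}$. If $k$ is perfect and linearly closed of characteristic $p$, so is the fraction field of the Witt vectors $W(k)$, with or without its analytic structure.

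\begin{remark}\label{rem:compare}
Let $G=\ZZ$ and let $T$ be the analytic theory of \cite{Rid} in residue characteristic zero. By \cite[Sections 4, 6.2 and 6.3]{Rid}, every $\sigma$-Henselian model has a linearly closed residue field and is elementarily equivalent to a maximally complete one. So it is a model of $T_G$, and the statement of Theorem~\ref{thm:A} contains Rideau's theorem in residue characteristic zero. His mixed characteristic statement is deduced from that case by coarsening. We do not claim that the two sets of axioms agree in mixed characteristic.
\end{remark}

\section{Fixed points of invariant types}\label{sec:fix}

In this section $G$ is finitely generated and virtually abelian, and $M\models T_G$ is $\kappa$-saturated. Loci are still taken in the language $\LL$. Let $G$ act on $K^G$ by $(g\cdot y)_{gh}=g(y_h)$. The fixed points are the tuples $\nabla x=(gx)_{g\in G}$ with $x\in K$. For $S\subseteq G$ we write $\nabla_Sx=(gx)_{g\in S}$.

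\begin{theorem}\label{thm:fix}
Let $V\subseteq K^G$ be a locus such that $g\cdot V=V$ for all $g\in G$. Then $\nabla x\in V$ for some $x\in K$.
\end{theorem}

We fix such a $V$ for the rest of the section.

\subsection{Residual equations}

For finite non-empty $S\subseteq G$, the projection $V_S\subseteq K^S$ of $V$ is a locus, and $g\cdot V_S=V_{gS}$. For $\delta\in\Gamma$, write $P_{S,\delta}$, $P^\circ_{S,\delta}$ and $H_{S,\delta}$ for $P_\gamma$, $P^\circ_\gamma$ and $H_\gamma(V_S)$, where $\gamma=(g\delta)_{g\in S}$. This tuple increases with $\delta$. So by Proposition~\ref{prop:closest} the maximum
\[\rho_S(x)=\max_{y\in V_S}\ \min_{g\in S}\ g^{-1}v(y_g-gx)\in\Gamma\cup\{\infty\}\]
exists. We have $\rho_S(x)\geq\delta$ if and only if $\nabla_Sx\in V_S+P_{S,\delta}$, and $\rho_S(x)>\delta$ if and only if $\nabla_Sx\in V_S+P^\circ_{S,\delta}$. Moreover $\rho_{gS}=\rho_S$, and $\rho_{S'}\leq\rho_S$ when $S\subseteq S'$. If $\rho_S(x)\geq\delta$, then $\rho_S\geq\delta$ on $B(x,\delta)$.

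For each $\delta$ choose $\varpi\in K$ of valuation $\delta$, and identify $P_{S,\delta}/P^\circ_{S,\delta}$ with $k^S$ by $w\mapsto(\res(w_g/g\varpi))_g$. Under this identification $G$ still acts by $(g\cdot e)_{gh}=g(e_h)$. Let $k[S]\subseteq k[G]$ be the span of $S$. It is dual to $k^S$ through $\langle\sum c_gg,e\rangle=\sum c_ge_g$, and we have
\[\langle gD,g\cdot e\rangle=g\langle D,e\rangle,\qquad\langle D,\nabla_S\xi\rangle=D\xi.\]
Let $J_{S,\delta}\subseteq k[S]$ be the annihilator of $H_{S,\delta}$. Then $gJ_{S,\delta}=J_{gS,\delta}$. If $S\subseteq S'$, then $H_{S',\delta}$ projects into $H_{S,\delta}$, so $J_{S,\delta}\subseteq J_{S',\delta}$.

Suppose that $\rho_S(x)\geq\delta$. Choose $y\in V_S\cap(\nabla_Sx+P_{S,\delta})$ and let $e\in k^S$ be the class of $y-\nabla_Sx$. It is well defined modulo $H_{S,\delta}$, so we obtain a linear form
\[\lambda_{S,x}:J_{S,\delta}\to k,\qquad D\mapsto\langle D,e\rangle.\]
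These forms, where defined, are compatible with inclusions $S\subseteq S'$, and $\lambda_{gS,x}(gD)=g\lambda_{S,x}(D)$. Since $H_{S,\delta}$ is a subspace, \eqref{eq:test} gives
\begin{equation}\label{eq:lambda}
\rho_S(x)>\delta\iff\lambda_{S,x}=0.
\end{equation}

\begin{lemma}\label{lem:succ}
If $\rho_S(x)\geq\delta$ for all $S$, there is $x'\in B(x,\delta)$ with $\rho_S(x')>\delta$ for all $S$.
\end{lemma}

\begin{proof}
The union $J=\bigcup_SJ_{S,\delta}$ is a left ideal of $k[G]$, and the $\lambda_{S,x}$ glue to a $k[G]$-linear map $\lambda:J\to k$. The ring $k[G]$ is a finitely generated left module over a skew Laurent polynomial ring, so it is left Noetherian. Let $D_1,\dots,D_m$ generate $J$. The system $D_j\xi=\lambda(D_j)$ is consistent, so it has a solution $\xi\in k$, and then $D\xi=\lambda(D)$ for all $D\in J$.

Let $z\in\OO$ lift $\xi$ and let $x'=x+\varpi z$. Then $\lambda_{S,x'}(D)=\lambda_{S,x}(D)-D\xi=0$ for all $S$ and $D\in J_{S,\delta}$. Apply \eqref{eq:lambda}.
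\end{proof}

\subsection{Finiteness}

Let $\sigma_1,\dots,\sigma_r$ be a basis of a free abelian subgroup $\Sigma$ of finite index, and write $G=\bigsqcup_{\tau\in\Theta}\Sigma\tau$. Put
\[S_d=\{\sigma^\mu\tau:\mu\in\NN^r,\ |\mu|\leq d,\ \tau\in\Theta\},\]
and abbreviate the index $S_d$ to $d$. Every finite subset of $G$ has a left translate inside some $S_d$. Both $S_d$ and the $\sigma_iS_d$ are contained in $S_{d+1}$. Say that $d\geq1$ is \emph{critical} for $\delta$ if
\[J_{d,\delta}\neq J_{d-1,\delta}+\sum_i\sigma_iJ_{d-1,\delta}.\]

\begin{lemma}\label{lem:crit}
If $\rho_d(x)<\rho_{d-1}(x)$, then $d$ is critical for $\delta=\rho_d(x)$.
\end{lemma}

\begin{proof}
We have $\rho_{\sigma_iS_{d-1}}(x)=\rho_{d-1}(x)>\delta$. By \eqref{eq:lambda}, the form $\lambda_{d,x}$ is non-zero but vanishes on $J_{d-1,\delta}$ and on each $\sigma_iJ_{d-1,\delta}$.
\end{proof}

Maclagan's theorem \cite[Theorem 1.1]{Mac} says that the upward closed subsets of $\NN^{r+1}$ contain no infinite antichain for inclusion. By Dickson's lemma they contain no strictly increasing sequence either. By Ramsey's theorem, every sequence of them therefore has a weakly decreasing subsequence.

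\begin{lemma}\label{lem:mac}
Let $(\delta_i)_{i\in\NN}$ be a sequence in $\Gamma$ such that $i\mapsto\dim J_{d,\delta_i}$ is non-decreasing for every $d$. Let $d_i$ be critical for $\delta_i$. Then $d_i$ does not tend to infinity.
\end{lemma}

\begin{proof}
Order $\Theta$, and order the monomials $\sigma^\mu\tau$ lexicographically in $(\mu,\tau)$. Left multiplication by each $\sigma_j$ preserves this order. Let $U(\delta)\subseteq\NN^{r+1}\times\Theta$ be the set of $(\mu,d-|\mu|,\tau)$ such that $\sigma^\mu\tau$ is the leading monomial of a non-zero element of $J_{d,\delta}$. We call $d$ the degree of this triple.

Since $J_{d,\delta}$ and the $\sigma_jJ_{d,\delta}$ lie in $J_{d+1,\delta}$, the set $U(\delta)$ is upward closed in each copy of $\NN^{r+1}$. It has $\dim J_{d,\delta}$ elements of degree $d$. If none of them is minimal, then $J_{d-1,\delta}+\sum_j\sigma_jJ_{d-1,\delta}$ has the same leading monomials as $J_{d,\delta}$, so the two are equal. Hence every critical degree is the degree of a minimal element of $U(\delta)$.

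Applying Maclagan's theorem once for each $\tau$, pass to a subsequence along which $U(\delta_i)$ is weakly decreasing. The number of elements of each degree is non-decreasing, so $U(\delta_i)$ is constant along the subsequence. It has finitely many minimal elements, so $d_i$ is bounded there.
\end{proof}

\begin{lemma}\label{lem:stab}
For every $x\in K$, the sequence $\rho_d(x)$ is eventually constant.
\end{lemma}

\begin{proof}
Otherwise there are $d_0<d_1<\cdots$ with $\delta_i:=\rho_{d_i}(x)<\rho_{d_i-1}(x)$. The $\delta_i$ decrease, so by Proposition~\ref{prop:linear} the numbers $\dim J_{d,\delta_i}=|S_d|-\dim H_{d,\delta_i}$ are non-decreasing in $i$. By Lemma~\ref{lem:crit}, $d_i$ is critical for $\delta_i$. This contradicts Lemma~\ref{lem:mac}.
\end{proof}

\subsection{Proof of the fixed point theorem}

\begin{proof}[Proof of Theorem~\ref{thm:fix}]
Let $\rho(x)$ be the eventual value of $\rho_d(x)$, so that $\rho(x)=\min_S\rho_S(x)$. If $\rho(x)=\infty$ then $\nabla x\in V$. Assume that $\rho$ takes all its values in $\Gamma$. We know that $\rho\geq\rho(x)$ on $B(x,\rho(x))$, and by Lemma~\ref{lem:succ},
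\begin{equation}\label{eq:nonconst}
\rho\text{ is not constant on any of the balls }B(x,\rho(x)).
\end{equation}
We will show that $\rho$ is definable on one of these balls, which contradicts definable maximality.

Let $\Delta=\{\delta\in\Gamma:\delta\leq\rho(x)\text{ for some }x\}$. By \eqref{eq:nonconst} it has no largest element. It has no small cofinal subset $\Delta'$ either. Indeed, the conditions $\rho_d(x)\geq\delta$, for $d\in\NN$ and $\delta\in\Delta'$, are type-definable and finitely satisfiable, and a common solution $x$ would give a largest element $\rho(x)$.

The countably many functions $\delta\mapsto\dim H_{d,\delta}$ are bounded, and non-decreasing by Proposition~\ref{prop:linear}. So there is $x_0$ such that, with $\delta_0=\rho(x_0)$, all of them are constant on $\Delta_0=\{\delta\in\Delta:\delta\geq\delta_0\}$. By Lemma~\ref{lem:mac}, some integer $d_0$ bounds the critical degrees of all $\delta\in\Delta_0$. Let $X=B(x_0,\delta_0)$, and note that $\rho(X)\subseteq\Delta_0$.

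We have $\rho=\rho_{d_0}$ on $X$. Otherwise $\rho(x)=\rho_d(x)<\rho_{d-1}(x)$ for some $x\in X$ and $d>d_0$, and by Lemma~\ref{lem:crit} this $d$ would be critical for $\rho(x)\in\Delta_0$.

Let $S=S_{d_0}$ and let $e$ be the constant value of $\dim H_{S,\delta}$ on $\Delta_0$. For $x\in X$, we claim that $\rho(x)=\delta$ if and only if
\begin{quote}
$\delta\geq\delta_0$, and there are $y\in V_S\cap(\nabla_Sx+P_{S,\delta})$ and $h_1,\dots,h_e\in H_{S,\delta}$ such that $h_1,\dots,h_e$ and the class of $y-\nabla_Sx$ are linearly independent.
\end{quote}
The condition is necessary by \eqref{eq:test}. If it holds, then $\delta_0\leq\delta\leq\rho_S(x)=\rho(x)$, so $\delta\in\Delta_0$. Hence the $h_i$ span $H_{S,\delta}$, and \eqref{eq:test} gives $\rho_S(x)=\delta$. This proves the claim.

The displayed condition defines a projection of a type-definable set. So the graph of $\rho|_X$ is type-definable. Its complement in $X\times\Gamma$ is also type-definable, since it consists of the $(x,\delta)$ such that $\rho(x)=\delta'$ for some $\delta'\neq\delta$. By saturation $\rho|_X$ is definable. Definable maximality, applied to $X$ and $\rho|_X$, now contradicts \eqref{eq:nonconst}.
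\end{proof}

\section{$K$-quantifier elimination in $T_G$}\label{sec:EQ}

Let $\LL^\flat$ be any $\RV$-enrichment of $\LL$ that contains the symbols for the action of $G$ on $\RV$, and let $\LL^\sharp=\LL^\flat\cup\LL_G$. Thus $\LL^\flat$ lacks only the action of $G$ on $K$. The additional symbols need not be compatible with $G$, and by convention $G$ acts trivially on any new sorts. We write $M^\flat$ for the $\LL^\flat$-reduct of an $\LL^\sharp$-structure $M$.

\begin{Theorem}\label{thm:A}
Let $T$ be $1$-h-minimal and let $G$ be locally virtually abelian. Let $\varphi(x,\zeta)$ be an $\LL^\sharp$-formula, with $x$ a tuple of field variables and $\zeta$ a tuple of variables of the other sorts. There are a finite $S\subseteq G$ and an $\LL^\flat$-formula $\chi$ such that
\[T_G\models\varphi(x,\zeta)\leftrightarrow\chi(\nabla_Sx,\zeta).\]
In particular, if $T$ eliminates $K$-quantifiers resplendently, then so does $T_G$.
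\end{Theorem}

\begin{proof}
The formula $\varphi$ mentions only elements of a finitely generated subgroup $G_0$. By Lemma~\ref{lem:elem}, models of $T_G$ are models of $T_{G_0}$. So we may assume that $G$ is finitely generated.

Let $M_1,M_2\models T_G$ be $\kappa$-saturated $\LL^\sharp$-structures. Let $\mathcal F$ be the set of $\LL^\flat$-elementary partial maps from $M_1$ to $M_2$ that have a small $G$-invariant domain and commute with $G$. Two tuples that satisfy the same formulas $\chi(\nabla_Sx,\zeta)$ correspond under a map in $\mathcal F$. By compactness it suffices to show that maps in $\mathcal F$ are $\LL^\sharp$-elementary. They preserve unnested atomic formulas, so it suffices to show that $\mathcal F$ is a back-and-forth system. By symmetry we only extend domains.

Let $f\in\mathcal F$. For an element outside $K$, take any $\LL^\flat$-elementary extension of $f$ to its orbit. This extension commutes with $G$, since the action outside $K$ is in $\LL^\flat$.

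Now let $a\in K(M_1)$, and let $A$ be the field part of the domain of $f$. By saturation there is $y\in K(M_2)^G$ such that $f\cup\{\nabla a\mapsto y\}$ is $\LL^\flat$-elementary. Let $V=[y]_{f(A)}$. For $g\in G$, finite $S\subseteq G$, a tuple $c$ from $A$ and an $\LL$-formula $\theta$, we have in $M_1$
\[\forall\zeta\ \bigl(\theta((ha)_{h\in S},c,\zeta)\leftrightarrow\theta^g((gha)_{h\in S},gc,g\zeta)\bigr),\]
where $\zeta$ ranges over $\RV$. This is an $\LL^\flat$-statement about $\nabla a$, $c$ and $gc$. So, with $c'=f(c)$, we have in $M_2$
\[\forall\zeta\ \bigl(\theta((y_h)_{h\in S},c',\zeta)\leftrightarrow\theta^g((y_{gh})_{h\in S},gc',g\zeta)\bigr).\]
The left side is equivalent to $\theta^g((g(y_h))_{h\in S},gc',g\zeta)$, and $g(y_h)=(g\cdot y)_{gh}$. Hence $g\cdot y$ and $y$ have the same $\LL$-type over $f(A)\cup\RV(M_2)$. As $g$ permutes the loci over $f(A)$, we get $g\cdot V=V$.

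By Theorem~\ref{thm:fix} there is $b\in K(M_2)$ with $\nabla b\in V$. By Lemma~\ref{lem:respl}, applied with $\iota$ the identity, $\nabla b$ and $y$ have the same $\LL^\flat$-type over the image of $f$. So $f\cup\{\nabla a\mapsto\nabla b\}$ belongs to $\mathcal F$.
\end{proof}

We regard $\RV(M)$ as a structure with the action of $G$ and with a predicate for every $\LL$-formula whose free variables are in $\RV$.

\begin{corollary}[Ax--Kochen--Er\v{s}ov principle]
Let $G$ be locally virtually abelian.
\begin{enumerate}
\item Two models $M,N$ of $T_G$ are elementarily equivalent if and only if $\RV(M)\equiv\RV(N)$.
\item Let $k,k'$ be linearly closed of characteristic zero, and let $\Gamma,\Gamma'$ be non-zero ordered abelian groups with $G$-actions. Then $k\ser{t^\Gamma}\equiv k'\ser{t^{\Gamma'}}$ as valued fields with a $G$-action if and only if $k\equiv k'$ and $\Gamma\equiv\Gamma'$, with their $G$-actions.
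\item Let $k,k'$ be perfect and linearly closed of characteristic $p$. Then $W(k)[1/p]\equiv W(k')[1/p]$ as valued fields with a $G$-action if and only if $k\equiv k'$ as fields with a $G$-action.
\end{enumerate}
\end{corollary}

\begin{proof}
In each case only sufficiency needs a proof.

(i) Replace $M$ and $N$ by special elementary extensions of the same cardinality, of cofinality at least $\kappa$. These are $\kappa$-saturated, and there is an isomorphism $\iota:\RV(M)\to\RV(N)$. It is $\LL$-elementary, so $M^\flat\equiv N^\flat$ by Lemma~\ref{lem:respl}. Theorem~\ref{thm:A} then gives $M\equiv N$.

(ii), (iii) By Theorem~\ref{thm:A} and Basarab's theorem, every sentence is equivalent to one about the leading term sorts, with their $G$-action and with constants for the leading terms of integers. For Hahn fields $\RV_n\setminus\{0\}=k^\times\times\Gamma$, and for Witt vectors $\RV_n\setminus\{0\}=(W(k)/npW(k))^\times\times\ZZ$. So this structure is uniformly interpretable in the disjoint union of $k$ and the value group, with their $G$-actions.
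\end{proof}

\begin{corollary}
A model $M$ of $T_G$ is NIP if and only if $M^\flat$ is NIP.
\end{corollary}

\begin{proof}
If $\chi(\nabla_Sx,\zeta)$ has the independence property for some partition of the variables $x,\zeta$, then so does $\chi$. Conversely, reducts of NIP structures are NIP.
\end{proof}

\section{Necessity of the hypotheses}\label{sec:sharp}

In this section $k$ has characteristic zero and $G$ is any subgroup of $\operatorname{Aut}(k)$. We consider $K=k\ser t$ as a pure valued field on which $G$ acts coefficientwise. It is maximally complete.

\begin{proposition}\label{prop:nec}
Suppose that $K$ eliminates $K$-quantifiers, and let $D_1,\dots,D_m\in k[G]$. There is a finite set $\mathcal E$ of relations between the $D_j$ with the following property: if $b\in k^m$ satisfies $\sum_jE_jb_j=0$ for all $E\in\mathcal E$, then the system $D_j\xi=b_j$ has a solution in $k$.
\end{proposition}

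\begin{proof}
Write $Dx=(D_jx)_j$. The formula $\varphi(z)=\exists x\,(Dx=z)$ is equivalent to a condition on finitely many leading terms $\rv(F_i(\nabla_Sz))$, where $S\subseteq G$ is finite and the $F_i$ are polynomials over $k$. Let $S'$ be a finite set containing the supports of the $gD_j$ for $g\in S$. Let $W$ be the image of the linear map
\[\pi:k^{S'}\to(k^m)^S,\qquad y\mapsto(\langle gD_j,y\rangle)_{j,g}.\]
Then $\nabla_S(D\xi)=\pi(\nabla_{S'}\xi)$ for $\xi\in k$. A linear form with coefficients $c_{j,g}$ vanishes on $W$ exactly when $(\sum_gc_{j,g}g)_j$ is a relation. Let $\mathcal E$ come from a basis of these forms.

The set $\{\nabla_{S'}\xi:\xi\in k\}$ is a $\QQ$-subspace of $k^{S'}$, and it spans $k^{S'}$ by the linear independence of automorphisms. Hence it is Zariski dense. Choose $\xi\in k$ such that $F_i(\nabla_S(D\xi))\neq0$ for every $F_i$ that does not vanish identically on $W$.

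If $b$ satisfies $\mathcal E$, then $\nabla_Sb\in W$. Put $z=D\xi$ and $z'=D\xi+tb$, so that $\nabla_Sz'\in K\otimes_kW$. Each $F_i$ either vanishes at both $\nabla_Sz$ and $\nabla_Sz'$, or takes values at these points with the same non-zero residue. Since $\varphi(z)$ holds, so does $\varphi(z')$. If $Dx=z'$, the coefficient of $t$ in $x$ solves the system.
\end{proof}

\begin{Theorem}\label{thm:B}
\leavevmode
\begin{enumerate}
\item If $G$ is locally virtually abelian, then $k\ser t$ eliminates $K$-quantifiers if and only if $k$ is linearly closed.
\item For $G=\ZZ\wr\ZZ$ there is a linearly closed field $k$ such that $k\ser t$ does not eliminate $K$-quantifiers.
\end{enumerate}
\end{Theorem}

\begin{proof}
(i) This follows from Theorem~\ref{thm:A} and Proposition~\ref{prop:nec}.

(ii) Let $k$ be existentially closed among fields of characteristic zero with a $G$-action. The action is faithful, because it is faithful on the extension $k(x_g:g\in G)$. By Lemma~\ref{lem:ec}, $k$ is linearly closed. Let $g_1,g_2$ generate $G$ and let $D_j=g_j-1$. Suppose that $k\ser t$ eliminates $K$-quantifiers, and let $\mathcal E$ be given by Proposition~\ref{prop:nec}.

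We claim that $\mathcal E$ generates the module of all relations. Suppose that a relation $E'$ has non-zero image in $N=k[G]^2/k[G]\mathcal E$. The group $G$ acts on the fraction field of $\operatorname{Sym}_k(N)$. In that field the images of the two basis vectors satisfy $\mathcal E$ but not $E'$. By existential closure some $b\in k^2$ does the same. The system $D_j\xi=b_j$ is then solvable but inconsistent, which is absurd.

The module of relations is $k\otimes_\QQ R$, where $R$ is the module of relations between $g_1-1$ and $g_2-1$ in $\QQ[G]$. So $R$ is finitely generated over $\QQ[G]$. The trivial module $\QQ$ therefore has a free resolution that is finitely generated in degrees at most $2$, and $H_2(G,\QQ)$ is finite dimensional.

But $G=\ZZ[s^{\pm1}]\rtimes\ZZ$. By the Wang sequence, $H_2(G,\QQ)$ contains the space of $\ZZ$-coinvariants of $\bigwedge^2_\QQ\QQ[s^{\pm1}]$. The classes of $1\wedge s^n$ for $n\geq1$ are linearly independent in this space, a contradiction.
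\end{proof}

\appendix
\section{Linear difference systems}

\begin{lemma}\label{lem:ec}
Let $G$ be any group. An existentially closed field $k$ with a $G$-action is perfect and linearly closed.
\end{lemma}

\begin{proof}
The action extends to the perfect closure, so $k$ is perfect. Given a system $D_j\xi=b_j$, let $N$ be the quotient of $k\oplus k[G]e$ by the submodule generated by the $D_je-b_j$. Consistency means that $k$ embeds in $N$. In that case the quotient of $\operatorname{Sym}_k(N)$ that identifies $1\in k\subseteq N$ with the unit is a polynomial ring over $k$, on which $G$ acts. Its fraction field contains the solution $e$, so $k$ contains a solution too.
\end{proof}

The class of fields with a $G$-action is inductive, so each of them extends to an existentially closed one.

\begin{lemma}\label{lem:elem}
If $k$ is linearly closed for $G$, it is linearly closed for every subgroup of $G$. If $G$ is locally virtually abelian, the linearly closed fields form an elementary class.
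\end{lemma}

\begin{proof}
For $G_0\leq G$, the ring $k[G]$ is a free right $k[G_0]$-module. So the relations over $k[G]$ between elements of $k[G_0]$ are generated by those over $k[G_0]$, and consistency does not depend on which group is used. This proves the first statement, and reduces the second to finitely generated $G$.

It now suffices to show that, for systems of fixed size and support, consistency is a quantifier free condition on the coefficients. Take $\Sigma$, $\sigma_i$ and $\Theta$ as in Section~\ref{sec:fix}. Replace the equations by their translates under $\Theta$, and then multiply them by a suitable element of $\Sigma$. Their left sides now lie in the free module with basis $\Theta$ over the skew polynomial ring $R=k[\sigma_1,\dots,\sigma_r]$. Clearing negative exponents shows that the system is consistent if and only if every $R$-linear relation between these left sides holds for the right sides.

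Buchberger's algorithm, which applies to free modules over $R$ (see \cite{Lev}), computes generators of these relations. On each input it stops after finitely many field operations, applications of elements of $G$, and tests for zero. So consistency and inconsistency are both disjunctions of quantifier free conditions, uniformly in all fields with a $G$-action. By compactness each is equivalent to a single such condition.
\end{proof}

\end{document}
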